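\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Sharp Failure Probabilities for the Insphere Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A floating-point filter for the insphere predicate fails when a certain
determinant is small. For uniformly random points, Devillers and Preparata
bounded the probability that its absolute value is at most $V$ by
$O(V^{1/2}\ln\frac1V)$, and later by $O(V\ln\frac1V)$. We determine the order of
this probability in every dimension $d\ge2$. For points in a ball or a cube it
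is $(\kappa+o(1))V$, and we give a formula for $\kappa$. For points of a grid of
step $\eta$ it is $\Theta(V+\eta^d)$, uniformly in $\eta$ and in $0\le V\le1$.
Thus the discreteness of the input adds, up to a constant factor, no more than
the chance that two points coincide. The case $V=0$ improves the known upper
bound on the number of cospherical $(d+2)$-tuples in a lattice cube for every
$d\ge3$.
\end{abstract}

\section{Introduction}

Geometric programs need the exact signs of certain polynomials in the input
coordinates. An \emph{arithmetic filter} evaluates such a polynomial with
rounding, and calls for exact arithmetic only if the result is below an error
threshold. Its usefulness depends on how often the polynomial is small.

The insphere predicate asks on which side of the sphere through the origin and
$p_1,\dots,p_d\in\R^d$ a point $p_{d+1}$ lies. Its polynomial is
\[
\Delta=\det\bigl(p_i,\ |p_i|^2\bigr)_{1\le i\le d+1}.
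\]
Devillers and Preparata \cite{DP98} studied $\Prob(|\Delta|\le V)$ for independent
uniform points. They found the order $V^{2/3}$ for $d=1$, and the upper bounds
$O(V^{1/2})$ for $d=2$ and $O(V^{1/2}\ln\frac1V)$ for $d\ge3$. In \cite{DP99} they
obtained $O(V\ln\frac1V)$ for $d\ge2$, and reported simulations suggesting linear
behavior. Our first result confirms this.

\begin{theorem}\label{cont}
Let $d\ge2$, and let the points be independent and uniform in $\Omega$, the unit
ball or the cube $[-1,1]^d$. Then $\Prob(|\Delta|\le V)\le C_dV$ for all $V>0$, and
$\Prob(|\Delta|\le V)/V$ tends, as $V\to0$, to the positive constant $\kappa$ of
\eqref{kappa}.
\end{theorem}

The inputs of an actual program are discrete. Let $\eta=1/n$ and
$\cG=\eta\Z^d\cap[-1,1]^d$. The grid is treated in \cite{DP98} by rounding
continuous points, which for $V=0$ yields a bound of about $\eta^{1/4}$. Even with
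Theorem~\ref{cont}, rounding gives only $O(V+\eta)$. Exact degeneracies have also
been studied in combinatorics. Ghosal, Goenka and Keevash \cite{GGK} proved that,
for $d\ge3$, the number of cospherical $(d+2)$-tuples in $\{1,\dots,n\}^d$ is at most
$n^{d^2+2d-4+o(1)}+O(n^{d^2+d}\ln n)$. This corresponds to a probability
$\eta^{\min(d,4)-o(1)}$ at $V=0$. Our main result gives the order for all $V$ and
$\eta$.

\begin{theorem}\label{main}
Let $d\ge2$, and let the points be independent and uniform in $\cG$. There are
constants $c_d,C_d>0$ such that, for all $n\ge1$ and $0\le V\le1$,
\[
c_d\,(V+\eta^d)\ \le\ \Prob(|\Delta|\le V)\ \le\ C_d\,(V+\eta^d).
\]
\end{theorem}

In particular, only $O(n^{d^2+d})$ tuples of $d+2$ points of $\{1,\dots,n\}^d$ lie on
a common sphere or hyperplane.

Theorem~\ref{main} reduces to a bound on the $(d+2)$-th moment of the number of
grid points in a random spherical shell. The shell may be so thin that it holds
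one point on average. A sphere has $d+1$ parameters, so direct counting stops one
moment short. We obtain the last moment from three existing ideas. The first is
to detect a rich surface through the small simplices it contains, as Solymosi and
T\'oth \cite{ST} do for flats. The second is the separation of high and low
frequencies used by Guth, Solomon and Wang \cite{GSW} for well-spaced tubes. The
third is the cone decoupling theorem of Bourgain and Demeter \cite{BD}, which is
the only deep result that we quote.

Section~\ref{scont} treats continuous density. Section~\ref{sgrid} derives
Theorem~\ref{main} from the moment bound, which is proved in Section~\ref{sshell}.
Section~\ref{sfilter} returns to filters. A lattice sum used in
Sections~\ref{sgrid} and~\ref{sshell} is estimated in the Appendix.

\section{Probabilistic analysis for continuous density}\label{scont}

\subsection{Arbitrary dimension}

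As in \cite{DP99}, we condition on $p_1,\dots,p_d$. As a function of $x=p_{d+1}$, the
determinant is $a|x|^2+b\cdot x$, with $a\ne0$ and $b\neq0$ almost surely. It vanishes
on a sphere $S$ through the origin, of radius $r_0=|b|/(2|a|)$. Its level sets are
the concentric spheres $S_r$, on which its gradient has length $|b|r/r_0$. The
conditional density of $\Delta$ at the level of $S_r$ is therefore
\begin{equation}\label{dens}
\frac{r_0}{r}\cdot\frac{\area(S_r\cap\Omega)}{|\Omega|\,|b|}.
\end{equation}
If $S_r$ meets $\Omega$, then $r_0\le r+\sqrt d$. By convexity,
$\area(S_r\cap\Omega)=O(\min(1,r^{d-1}))$. Since $d\ge2$, the density \eqref{dens} is
$O(1/|b|)$ at every level. It is continuous at level $0$.

It remains to integrate $1/|b|$. The inverted points $q_i=p_i/|p_i|^2$, $i\le d$, span
a hyperplane $H=\{u\cdot q=h\}$ with $|u|=1$ and $h>0$, and $S$ is the sphere
$S(u,h)=\{u\cdot x=h|x|^2\}$. Let $w$ be $(d-1)!$ times the volume of the simplex
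$q_1\dots q_d$. Dividing each row of $\Delta$ by its last entry shows that
$|b|=w\prod|q_i|^{-2}$. The Blaschke--Petkantschin formula
\cite[Theorem 7.2.7]{SW} states that $dq_1\cdots dq_d=w\,du\,dh\prod d_Hq_i$, where
$du$ is surface measure on the unit sphere and $d_H$ is Lebesgue measure on $H$.
Moreover $dp_i=|q_i|^{-2d}dq_i$, and $|q|^{2-2d}d_Hq$ is the area element of $S$.
Hence, with $J(u,h)=\area(S(u,h)\cap\Omega)$, every $F\ge0$ satisfies
\begin{equation}\label{bp}
\mathbb E\,\frac{F(S)}{|b|}=|\Omega|^{-d}\iint F(S(u,h))\,J(u,h)^d\,du\,dh .
\end{equation}
As $J=O(\min(1,h^{1-d}))$, the expectation of $1/|b|$ is finite. This proves the
upper bound in Theorem~\ref{cont}. Dominated convergence gives the limit
\begin{equation}\label{kappa}
\kappa=2\,|\Omega|^{-d-1}\iint J(u,h)^{d+1}\,du\,dh .
\end{equation}

\subsection{2- and 3-insphere tests in the unit ball}

For $d=2$ we have $J=2h^{-1}\arcsin h$ if $h\le1$, and $J=\pi/h$ otherwise. Then
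$\int J^3dh=12\pi\ln2$, so $\kappa=48\ln2/\pi$.

For $d=3$ we have $J=\pi\min(1,h^{-2})$, so $\kappa=81\pi/28$. Here the quantity
$(r_0/r)\area(S_r\cap\Omega)$ equals $\pi(1-(r-r_0)^2)$ if $S_r$ crosses
$\partial\Omega$, and $4\pi rr_0$ if $S_r\subset\Omega$. It is at most $\pi$ in both cases.
By \eqref{dens} and \eqref{bp}, for every $V>0$,
\begin{equation}\label{three}
\Prob(|\Delta|\le V)\le\frac{243\pi}{80}\,V<9.55\,V .
\end{equation}

\section{From the discrete cube to thin shells}\label{sgrid}

\subsection{Notation and two estimates}

We write $X\lesssim Y$ for $X=O(Y)$, and $X\approx Y$ for $X=\Theta(Y)$. Constants depend
only on $d$ and on fixed auxiliary choices. We may assume that $n$ is large.

Let $v(x)=(1,x,|x|^2)$. The determinant $\Delta(x_0,\dots,x_{d+1})=\det(v(x_i))$ is
invariant under translations, and equals $\Delta$ when $x_0=0$. For
$\sigma=(e,b,a)\in\R\times\R^d\times\R$ put
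\[
f_\sigma(x)=\sigma\cdot v(x)=e+b\cdot x+a|x|^2,\qquad D(\sigma)=|b|^2-4ae .
\]
Then $|\nabla f_\sigma|^2=D+4af_\sigma$. If $D>0$, the zero set of $f_\sigma$ is a sphere or
a hyperplane, and $|f_\sigma(x)|$ is at least $\frac12\sqrt D$ times the distance from
$x$ to it. If $D\le0$ and $\sigma\neq0$, there is at most one zero. Define
\[
\cS=\{\sigma:\ \tfrac12\le|\sigma|\le2,\ D(\sigma)\ge c_0\}.
\]
By compactness we can fix $0<c_0<\frac14$ and $t_0>0$ with the following property.
If $\frac12\le|\sigma|\le2$ and $|f_\sigma|\le t_0$ at two points of $[-1,1]^d$ at distance
at least $\frac14$, then $\sigma\in\cS$. We shall often use this consequence of the
distance bound:
\begin{itemize}
\item[(G)] For $\sigma\in\cS$ and $\rho\le\rho'\lesssim1$, the part of $\{|f_\sigma|\lesssim\rho\}$ in
a ball of radius $O(\rho')$ meets $O((\rho'/\rho)^{d-1})$ cubes of a grid of step $\rho$.
\end{itemize}

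For $t\ge\eta^d$ we define the \emph{shell}, its size, and its nominal size:
\[
A_t(\sigma)=\{x\in\cG:|f_\sigma(x)|\le t\},\qquad N_t(\sigma)=\#A_t(\sigma),\qquad\mu=tn^d\ge1.
\]
By (G), $N_t\lesssim\mu$ on $\cS$ whenever $t\gtrsim\eta$. For thinner shells this holds
in the following average sense.

\begin{proposition}\label{tail}
There are $C_0,\gamma_0>0$ such that, for all $t\ge\eta^d$,
\[
\int_{\cS\cap\{N_t\ge C_0\mu\}}N_t^{d+2}\,d\sigma\lesssim\mu^{d+2-\gamma_0}.
\]
In particular $\int_\cS N_t^{d+2}\,d\sigma\lesssim\mu^{d+2}$.
\end{proposition}

For $y=(y_1,\dots,y_k)$, let $W(y)$ be the $k$-dimensional volume of the
parallelepiped spanned by the vectors $(y_i,|y_i|^2)$.

\begin{lemma}\label{recip}
Let $1\le k\le d$ and $\eta\le\lambda_1\le\dots\le\lambda_k\lesssim1$. Summing over
$y_i\in\eta\Z^d$ with $|y_i|\le\lambda_i$ and $W(y)\ne0$, we have
\[
\sum\frac1{W(y)}\lesssim\frac{n^{dk}}{\lambda_1}\prod_{i=1}^k\lambda_i^{d-1}.
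\]
If the sum is restricted to linearly independent $y_i$, the factor $1/\lambda_1$ may be
replaced by $\ln(2+1/\lambda_d)$ when $k=d$, and by $1$ when $k<d$.
\end{lemma}

Proposition~\ref{tail} is proved in Section~\ref{sshell}, and Lemma~\ref{recip} in the
Appendix.

\subsection{The upper bound}

We first show that the number of tuples in $\cG^{d+2}$ with diameter at least
$\frac14$ and $|\Delta|\le V$ is
\begin{equation}\label{wide}
O\bigl(n^{d(d+2)}(V+\eta^d)\bigr).
\end{equation}
We may assume that $V$ is small. Let $s_1\ge\dots\ge s_{d+2}$ be the singular values of
the matrix with rows $v(x_i)$. Put $P=s_1\cdots s_{d+1}$, and let $t$ be the least
number $2^j\eta^d$, $j\ge0$, with $t\ge s_{d+2}$. Then $2t\le t_0$. Let $E$ be the set of
$\sigma\in\cS$ for which $A_{2t}(\sigma)$ contains the tuple. In the basis of right
singular vectors, take the last coordinate of $\sigma$ in $[\frac12,1]$, and the $i$-th
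at most $\min(1,t/s_i)/(d+2)$ in absolute value. This shows that
\[
|E|\gtrsim\prod_{i\le d+1}\min(1,t/s_i).
\]
If $t=\eta^d$, then $|E|\gtrsim t^{d+1}$. The number of these tuples is thus
$O(t^{-d-1}\int_\cS N_{2t}^{d+2})=O(n^{d(d+1)})$.

Now let $t>\eta^d$. Then $s_{d+2}\approx t$, $Pt\lesssim V$ and $|E|\gtrsim t^{d+1}/P$. Delete one
row so that the others span the largest possible volume $W$. We have $W\approx P$. By
Cramer's rule, the deleted row is a combination of the others with coefficients in
$[-1,1]$, plus a vector of length $|\Delta|/W\approx t$. So there is a constant $C_1\ge2$
such that, for $\sigma\in\cS$, the shell $A_{C_1t}(\sigma)$ contains the deleted point
whenever $A_{2t}(\sigma)$ contains the retained ones. Call the tuple \emph{light} if
$N_{C_1t}(\sigma)<C_0C_1\mu$ for some $\sigma\in E$, and \emph{heavy} otherwise.

Fix $t$ and the retained points. If one completion is light, then all completions
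lie in a shell with $O(tn^d)$ points. Summing over $t\lesssim V/W$ gives $O(n^dV/W)$ light
completions. Translating one retained point to the origin changes $W$ by a bounded
factor, so Lemma~\ref{recip} gives $\sum1/W\lesssim n^{d(d+1)}$. Hence there are
$O(n^{d(d+2)}V)$ light tuples.

By Proposition~\ref{tail}, the number of heavy tuples with given $t$ and with $P$ in a
given dyadic interval is
\[
\lesssim Pt^{-d-1}\mu^{d+2-\gamma_0}=n^{d(d+2)}\,Pt\,(tn^d)^{-\gamma_0}.
\]
Summing first over $P\lesssim V/t$ and then over $t\ge\eta^d$ proves \eqref{wide}.

Finally, consider integer tuples $(0,p_1,\dots,p_{d+1})$ with $|\Delta|\le T$ and
$m/2<\max|p_i|_\infty\le m$. Translate them by all integer vectors of $[-m,m]^d$, divide
by $2m$, and apply \eqref{wide} with $n=2m$. Their number is
$O(Tm^{d^2-2}+m^{d^2})$. Since $d\ge2$, the sum over dyadic $m\le2n$ is
$O(Tn^{d^2-2}+n^{d^2})$. Taking $T=Vn^{d+2}$ and dividing by $(\#\cG)^{d+1}$ gives the
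upper bound in Theorem~\ref{main}.

\subsection{The variance and the lower bound}

Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$,
and a small constant $c>0$. For a Schwartz function $\phi$ on $\R$, put
$\phi_t(y)=\phi(y/t)$. Define $\phi_t^\flat$ by multiplying the Fourier transform of
$\phi_t$ by $\chi(\xi/cn)$.

\begin{lemma}\label{var}
For bounded weights $w$,
\[
\int_\cS\Bigl|\sum_{x\in\cG}w(x)\,(\phi_t-\phi_t^\flat)(f_\sigma(x))\Bigr|^2d\sigma\lesssim\mu .
\]
\end{lemma}

\begin{proof}
As a function of $\sigma$, the term indexed by $x$ has Fourier support in
$\{\xi v(x):|\xi|\ge cn\}$. Distinct grid points are at least $\eta$ apart, so these sets
are at mutual distance $\gtrsim1$. Multiply by a Schwartz function that is at least $1$
on $\cS$ and has sufficiently small Fourier support. The terms become orthogonal.
Integrating first in $e$ shows that each has squared norm $O(t)$.
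\end{proof}

For $t\le\eta$ we have $|\phi_t^\flat(y)|\lesssim tn(1+n|y|)^{-3}$, so (G) gives
$\sum_x|\phi_t^\flat(f_\sigma(x))|\lesssim\mu$. Taking $\phi\ge\mathbf 1_{[-1,1]}$ and applying
Chebyshev's inequality, we obtain for large $C_0$
\begin{equation}\label{cheb}
\bigl|\{\sigma\in\cS:N_t(\sigma)\ge C_0\mu\}\bigr|\lesssim1/\mu .
\end{equation}

We now prove the lower bound in Theorem~\ref{main}. The event $p_1=p_2$ supplies the
term $\eta^d$. It therefore suffices to show that $|\Delta|\lesssim t$ with probability
$\gtrsim t$, when $t$ is small and $\mu$ is large.

Choose $d+2$ points on the sphere $|x|=\frac14$, the first $d+1$ affinely independent.
Let $w_0,\dots,w_{d+1}\ge0$ be smooth bumps with small supports about them. Let
$U\subset\cS$ be a small fixed ball about $(-\frac1{16},0,1)$, and let $\phi\ge0$ be a smooth
bump on $[-1,1]$. Put $F_i(\sigma)=\sum_{x\in\cG}w_i(x)\phi_t(f_\sigma(x))$.

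For $\sigma\in U$ and $|\xi|\le2cn$, Poisson summation and integration by parts give
\[
\sum_{x\in\cG}w_i(x)e^{2\pi i\xi f_\sigma(x)}=n^d\int w_ie^{2\pi i\xi f_\sigma}\,dx+O(n^{-1}),
\]
provided that $c$ is small. The integral decays rapidly in $\xi$, because
$\nabla f_\sigma\neq0$ on the support of $w_i$. By Fourier inversion,
\[
\sum_{x\in\cG}w_i(x)\phi_t^\flat(f_\sigma(x))=n^d\int w_i\,\phi_t(f_\sigma)\,dx+O(\mu/n)\gtrsim\mu .
\]
By Lemma~\ref{var}, all the $F_i$ are $\gtrsim\mu$ on half of $U$. Hence
$\int_U\prod F_i\gtrsim\mu^{d+2}$. In the expansion of this integral each tuple contributes
$O(t^{d+1})$, and contributes nothing unless $|\Delta|\lesssim t$. So there are
$\gtrsim n^{d(d+2)}t$ such tuples, all in $[-\frac12,\frac12]^d$. Translating $x_0$ to the
origin is an $O(n^d)$-to-one map into $\cG^{d+1}$, which proves the lower bound.

\section{Grid points in a thin shell}\label{sshell}

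This section proves Proposition~\ref{tail}. Let $c_1>0$ be a small constant. For
$t\ge c_1\eta$ we have $N_t<C_0\mu$ on $\cS$ if $C_0$ is large. We therefore assume
$\eta^d\le t\le c_1\eta$.

\subsection{Classification of the points}

Fix $\sigma\in\cS$, and write $f=f_\sigma$ and $A=A_t(\sigma)$. A \emph{scale} is a number
$2^j\eta$ with $j\ge0$. Let $L_*$ be the least scale exceeding $4\sqrt d$. The \emph{rank}
of a set of points is the dimension of the span of their vectors $v(x)$. A set of
rank $j+1\ge2$ lies on a sphere or a flat of dimension $j-1$.

For $x\in A$, let $L$ be the least scale such that the part of $A$ in the closed ball
$B(x,L)$ has rank at least $d+1$. If there is none, let $L=L_*$. In either case
$A\cap B(x,L/2)$ has rank at most $d$. Put
$k=\min(d,\operatorname{rank}(A\cap B(x,L))-1)$, so that $k<d$ only if $L=L_*$. Give $A$ the
metric
\[
\dist_L(y,y')=\max\bigl(|y-y'|,\ L|f(y)-f(y')|/t\bigr).
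\]
For $1\le i\le d$, let $\lambda_i$ be the least scale $\lambda\le L/2$ such that the closed
$\dist_L$-ball of radius $\lambda$ about $x$ has rank at least $i+1$. If there is none, let
$\lambda_i=L$. Thus $\lambda_1\le\dots\le\lambda_d=L$, and $\lambda_i=L$ for $i>k$.

When $d=2$ and $A\cap B(x,L)$ consists of three or more collinear points, we call $x$
\emph{aligned}. All other points are \emph{ordinary}.

\paragraph{Ordinary points.}
The \emph{class} of an ordinary point is $(k,\lambda_1,\dots,\lambda_d)$. We can choose
successively $x_1,\dots,x_k\in A$ so that $x,x_1,\dots,x_k$ has rank $k+1$ and
\begin{equation}\label{wit}
|x_i-x|\le\lambda_i,\qquad|f(x_i)-f(x)|\le2t\lambda_i/L .
\end{equation}
For $d=2$ we can also take the $x_i-x$ linearly independent. We call such a choice a
\emph{witness} for $x$.

We claim that a cube of side $L$ contains $O(R)$ points of the class, where
\begin{equation}\label{pack}
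R=\prod_{i=1}^{d-1}(\lambda_{i+1}/\lambda_i)^{i-1}=\prod_{i=2}^{d-1}L/\lambda_i .
\end{equation}
These points split into $O(1)$ sets of $\dist_L$-diameter at most $\lambda_d/2$. A set of
points of the class with diameter at most $\lambda_{i+1}/2$ has rank at most $i+1$, so it
lies on a sphere or flat of dimension at most $i-1$. The graph of $Lf/t$ over that
sphere or flat is an ellipsoid, a paraboloid or a flat, and so is a convex
hypersurface in an affine space of dimension at most $i$. The set therefore splits
into $O((\lambda_{i+1}/\lambda_i)^{i-1})$ sets of diameter at most $\lambda_i/2$. A set of
diameter at most $\lambda_1/2$ has at most one point, and the claim follows.

\paragraph{Aligned points.}
For an aligned point we redefine $L$ as the least scale for which $A\cap B(x,L)$ is
not collinear, or as $L_*$ if there is none. Let $M$ be the power of two with
$M\le\#(A\cap B(x,L/2))<2M$. The class of $x$ is $(L,M)$. A square of side $L$ contains
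$O(M)$ points of this class.

Let $h\in\eta\Z^2$ be a shortest nonzero vector along the line of $A\cap B(x,L/2)$, and let
$\partial_h$ be the derivative in the unit direction $h/|h|$. Note that $M|h|\lesssim L$. On
this line, $\{|f|\le t\}$ is an interval or a pair of congruent intervals. It contains at
least $\max(3,M)$ grid points, so the interval containing $x$ has length $\gtrsim M|h|$.
Since $f$ is quadratic,
\begin{equation}\label{al}
|\partial_hf(x)|\lesssim\frac t{M|h|},\qquad|a|\lesssim\frac t{(M|h|)^2}.
\end{equation}
In particular $|\partial_hf(x)|\lesssim c_1$. For small $c_1$, the derivative of $f$ at $x$ normal
to the line is then $\gtrsim1$ in absolute value. If $L<L_*$, some $y\in A\cap B(x,L)$ lies
off the line, at distance at least $\eta^2/|h|$ from it. Expanding $f(y)-f(x)$ and using
\eqref{al} gives $\eta^2/|h|\lesssim tL^2/(M|h|)^2$. Thus
\begin{equation}\label{hmax}
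|h|\lesssim\mu L^2/M^2\qquad\text{if }L<L_* .
\end{equation}
We call $h$ the witness for $x$.

\medskip
To each class $\alpha$ we attach a weight $\beta=\beta_\alpha\le1$, equal to $\lambda_1/L_*$ for an
ordinary class and to $\eta/L_*$ for an aligned one. There are $O((j+1)^d)$ classes with
$\beta=2^{-j}$. Hence
\begin{equation}\label{classes}
\sum_\alpha\beta_\alpha^{\varepsilon}=O_\varepsilon(1)\qquad\text{for every }\varepsilon>0 .
\end{equation}
Let $G_\alpha(\sigma)$ be the number of points of class $\alpha$ in $A_t(\sigma)$, so that
$N_t=\sum_\alpha G_\alpha$.

\subsection{The mass of one class}

Fix a class and put $r=\max(L,t^{1/3})$. Divide $[-1,1]^d$ by the cubes of side $r$ with
centers $z\in r\Z^d$, which we call \emph{cells}. For each cell define
\[
T_z\sigma=t^{-1}\bigl(f_\sigma(z),\ r\nabla f_\sigma(z),\ r^2a\bigr),\qquad
\Pi_{z,\nu}=T_z^{-1}\bigl(\nu+[0,1)^{d+2}\bigr)\quad(\nu\in\Z^{d+2}).
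\]
The sets $\Pi_{z,\nu}$ are called \emph{planks}. Each has diameter $O(t/r^2)=O(r)$. If
$\sigma,\sigma'$ lie in the same plank, then within distance $O(r)$ of $z$ the polynomial
$f_\sigma-f_{\sigma'}$ is $O(t)$ and has gradient $O(t/r)$. Its leading coefficient is
$O(t/r^2)$. Since $r\ge L$, a witness for a point $x$ of the cell remains valid on the
whole plank: the inequalities $|f(x)|\le t$, \eqref{wit} and \eqref{al} persist with larger
constants.

Let $c_{z,\nu}$ be the maximum, over $\sigma\in\cS\cap\Pi_{z,\nu}$, of the number of points of the
class in the cell $z$. It is $0$ if the plank misses $\cS$.

\begin{lemma}\label{mass}
We have $c_{z,\nu}\lesssim m$ and $\sum_{z,\nu}c_{z,\nu}|\Pi_{z,\nu}|\lesssim I$, where $m$ and $I$ satisfy
\begin{equation}\label{theta}
I\lesssim\mu^{d+1}\beta,\qquad
\Theta:=\frac{r^{-(d-1)(d-2/d)}\,m^{d+1}I}{\mu^{d+2}}\lesssim(\beta/\mu)^{1/(9d)}.
\end{equation}
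\end{lemma}

\begin{proof}
The sum is at most the sum, over $x\in\cG$ and over all possible witnesses, of the
measure of the set of bounded $\sigma$ that satisfy the relaxed inequalities. We compute
this measure in the coordinates $(f(x),\nabla f(x),a)$. Since $\beta/\mu\gtrsim\eta^d$, for the
bound on $\Theta$ it suffices to prove either $\Theta\lesssim\beta^{1/3}/\mu$ or $\Theta\lesssim\eta^{1/9}$.

\emph{Ordinary classes.} By (G) and \eqref{pack} we can take $m=R(r/L)^{d-1}$. With
$y_i=x_i-x$ we have $f(x_i)-f(x)=(\nabla f(x),a)\cdot(y_i,|y_i|^2)$. The measure for one
witness is therefore $O(t^{k+1}W(y)^{-1}\prod_{i\le k}\lambda_i/L)$. We apply
Lemma~\ref{recip} and sum over $x$. Since $\mu\ge1$, and $\lambda_i\approx1$ for $i>k$, we can take
\[
I=\mu^{d+1}\Lambda\prod_{i=1}^d\frac{\lambda_i^d}{L},\qquad
\Lambda=\begin{cases}1/\lambda_1,&d\ge3,\\ \ln(2+1/L),&d=2.\end{cases}
\]
This is $O(\mu^{d+1}\lambda_1)$. Moreover
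$R^{d+1}\prod_{i=1}^d(\lambda_i/L)^d=R(\lambda_1/L)^d\le(\lambda_1/L)^2$, so
\[
\Theta\le\Lambda\,(\lambda_1/L)^2\,\frac{r^{d+1-2/d}}{L^{d-1}\mu}.
\]
For $d\ge3$ this is at most $(\lambda_1/L)\,r^{d+1-2/d}/(L^d\mu)$. If $r=L$, that is
$O(\lambda_1^{1/3}/\mu)$. If $r=t^{1/3}$, we use $L^d\mu\ge t$ and $d+1-2/d\ge10/3$ to get
$\Theta\le t^{1/9}\le\eta^{1/9}$.

For $d=2$ and $r=L$ we get $\Theta\lesssim\lambda_1^{1/2}/\mu$. For $d=2$ and $r=t^{1/3}$ we use
\begin{equation}\label{plane}
t^{2/3}/(L\mu)\le\eta\,t^{-1/3}\le\eta^{1/3}
\end{equation}
to get $\Theta\lesssim\eta^{1/3}\ln n$.

\emph{Aligned classes.} We can take $m=Mr/L$. The measure for one witness is
\[
\lesssim t\cdot\frac t{M|h|}\cdot\min\Bigl(1,\frac t{(M|h|)^2}\Bigr).
\]
We sum over $x$ and $h$. The second term of the minimum, together with
$\sum|h|^{-3}\lesssim n^3$, gives $O(\mu^3\eta/M^3)$. If $L<L_*$, the first term, together with
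\eqref{hmax} and $\sum_{|h|\le H}|h|^{-1}\lesssim n^2H$, gives $O(\mu^3L^2/M^3)$. So we can take
$I=\mu^3M^{-3}\min(L^2,\eta)$, and then
\[
\Theta=r^2\min(L^2,\eta)/(L^3\mu).
\]
If $r=L$ this is at most $\eta^{1/2}$. If $r=t^{1/3}$ it is at most $\eta^{1/3}$, by
\eqref{plane}.
\end{proof}

\subsection{High and low frequencies}

We use the decoupling theorem for the cone in $\R^{d+2}$ \cite[Theorem 1.2]{BD}. A linear
map takes the light cone to the cone over a paraboloid, where the theorem reads as
follows. Let $p=2+4/d$, $\varepsilon>0$ and $0<\delta\le1$. Let $z$ range over a $\delta$-separated
subset of a fixed bounded set in $\R^d$. If $h_z$ has Fourier support in
\begin{equation}\label{sector}
\{s\,(1,x,|x|^2+u):\ 1\le s\le4,\ |x-z|\le\delta,\ |u|\le\delta^2\},
\end{equation}
then
\begin{equation}\label{dec}
\Bigl\|\sum_zh_z\Bigr\|_p\lesssim_\varepsilon\delta^{-\varepsilon}\Bigl(\sum_z\|h_z\|_p^2\Bigr)^{1/2}.
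\end{equation}
The inequality is unchanged if all the sets \eqref{sector} are multiplied by one nonzero
real number.

\begin{lemma}\label{hl}
For each class $\alpha$ and each $K\ge2$ there is a function $H_\alpha\ge0$ on $\cS$ with
\[
G_\alpha\lesssim H_\alpha+\frac1K\sum_{j\ge0}2^{-3j}N_{2^jKt},\qquad
\int_\cS H_\alpha^{d+2}\lesssim_\varepsilon K^{C}r^{-\varepsilon}\,\Theta\,\mu^{d+2}
\]
for every $\varepsilon>0$. The exponent $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Divide $\R^{d+2}$ into cubes $U$ of side $r$. Fix one that meets $\cS$, and keep only the
planks that meet it. Let $I_U=\sum c_{z,\nu}|\Pi_{z,\nu}|$, summed over these planks. A plank
meets $O(1)$ cubes, so $\sum_UI_U\lesssim I$. Fix $\sigma_U\in U\cap\cS$. If a retained $c_{z,\nu}$ is
nonzero, then $|f_{\sigma_U}|\lesssim r$ at a point of the cell $z$. By (G), only $O(E)$ cells
occur, where $E=r^{1-d}$.

Let $\psi\ge0$ be a Schwartz function on $\R^{d+2}$ that is at least $1$ on the unit cube and
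has Fourier support in the unit ball. On $U\cap\cS$,
\[
G_\alpha(\sigma)\le\sum_{z,\nu}c_{z,\nu}\,\psi(T_z\sigma-\nu).
\]
Write $\psi=\psi^{\rm lo}+\psi^{\rm hi}$, where
$\widehat{\psi^{\rm lo}}(\xi)=\widehat\psi(\xi)\chi(K\xi_0)$ and $\xi_0$ is the first coordinate of
$\xi$. On $U\cap\cS$, define $H_\alpha$ as the absolute value of the contribution of
$\psi^{\rm hi}$.

\emph{Low frequencies.} With $y=(y_0,y')$, we have
$|\psi^{\rm lo}(y)|\lesssim K^{-1}(1+|y_0|/K+|y'|)^{-d-5}$. For $x$ in the cell $z$, put
$u_x=(1,(x-z)/r,|x-z|^2/r^2)$. This vector is bounded, and
$f_\sigma(x)=t\,u_x\cdot T_z\sigma$. So $c_{z,\nu}$ is at most the number of grid points $x$ of the
cell with $|u_x\cdot\nu|\lesssim1$. For given $x$ and $\nu'$, this condition allows $O(1)$ values
of $\nu_0$. It also implies $|u_x\cdot y|\lesssim1+|y-\nu|$ for all $y$. Summing over $\nu$, the
contribution of $\psi^{\rm lo}$ is
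\[
\lesssim\frac1K\sum_{x\in\cG}\Bigl(1+\frac{|f_\sigma(x)|}{Kt}\Bigr)^{-3}
\lesssim\frac1K\sum_{j\ge0}2^{-3j}N_{2^jKt}(\sigma).
\]

\emph{High frequencies.} Split $\psi^{\rm hi}$ smoothly into $O(\ln K)$ pieces. On the Fourier
support of a piece, $\xi_0$ has constant sign and $s\le|\xi_0|\le4s$, for some
$1/K\le s\lesssim1$. That piece is $O(s(1+s|y_0|+|y'|)^{-d-5})$. Fix a piece, and let $h_z$ be
its contribution from the cell $z$. Then $\|h_z\|_\infty\lesssim m$ and
$\sum_z\|h_z\|_1\lesssim I_U$, so $\sum_z\|h_z\|_p^p\lesssim m^{p-1}I_U$.

For $\xi=(\xi_0,\zeta,\tau)\in\R\times\R^d\times\R$, a direct calculation gives
\[
T_z^{\top}\xi=\frac{\xi_0}t\,(1,x,|x|^2+u),\qquad x=z+\frac{r\zeta}{\xi_0},\qquad
u=\frac{r^2\tau}{\xi_0}-\frac{r^2|\zeta|^2}{\xi_0^2}.
\]
Hence the $h_z$ have Fourier support in a common multiple of the sets \eqref{sector}, with
$\delta=2Kr$. Split the cells into $O(K^d)$ families with $\delta$-separated centers, and apply
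\eqref{dec} to each. (If $\delta>1$ there are only $O(K^d)$ cells, and the triangle inequality
suffices.) By H\"older's inequality over the $O(E)$ cells,
\[
\Bigl\|\sum h_z\Bigr\|_p^p\lesssim_\varepsilon K^{O(1)}r^{-\varepsilon}E^{2/d}m^{p-1}I_U .
\]
Since $\|\sum h_z\|_\infty\lesssim Em$ and $p\le d+2$, it follows that
\[
\int\Bigl|\sum h_z\Bigr|^{d+2}\lesssim_\varepsilon K^{O(1)}r^{-\varepsilon}E^{d-2/d}m^{d+1}I_U .
\]
Summing over the pieces and over $U$ proves the lemma.
\end{proof}

\subsection{Recursion on the thickness}

For every $t\ge\eta^d$ put
\[
X_t=\frac{N_t}{tn^d}\,\mathbf 1\{N_t\ge C_0tn^d\},\qquad Y(t)=\|X_t\|,
\]
where $\|\cdot\|$ is the norm of $L^{d+2}(\cS)$. Recall that $Y(t)=0$ for $t\ge c_1\eta$. For
smaller $t$, apply Lemma~\ref{hl} to each class, with a parameter $K_\alpha$ to be chosen.
Since $N_s/(sn^d)\le C_0+X_s$ for every $s$, we get
\begin{equation}\label{point}
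\frac{G_\alpha}\mu\lesssim\min\Bigl(1,\frac{G_\alpha}\mu\Bigr)+\frac{H_\alpha}\mu
+\sum_{j\ge0}2^{-2j}X_{2^jK_\alpha t}.
\end{equation}
By \eqref{cheb} and $\int_\cS G_\alpha\lesssim I\lesssim\mu^{d+1}\beta$,
\[
\int_{\cS\cap\{N_t\ge C_0\mu\}}\min(1,G_\alpha/\mu)^{d+2}
\lesssim\min(\mu^{-1},\mu^d\beta)\le(\beta/\mu)^{1/(d+2)}.
\]
Also $r\gtrsim\beta$, so \eqref{theta} and Lemma~\ref{hl} with $\varepsilon=1/(18d)$ give
\[
\int_\cS(H_\alpha/\mu)^{d+2}\lesssim K_\alpha^C(\beta/\mu)^{1/(18d)}.
\]
Sum \eqref{point} over $\alpha$, restrict to $\{N_t\ge C_0\mu\}$, and take norms. For some
constant $\gamma>0$ we obtain
\[
Y(t)\lesssim\sum_\alpha\Bigl(K_\alpha^C(\beta_\alpha/\mu)^{\gamma}
+\sum_{j\ge0}2^{-2j}\,Y(2^jK_\alpha t)\Bigr).
\]
Choose $K_\alpha=K_0(\mu/\beta_\alpha)^{\gamma/(2C)}$ with $K_0\ge2$. Let
$Z=\sup_{t\ge\eta^d}(tn^d)^{\gamma/2}Y(t)$, which is finite for each $n$. Then
\[
Y(2^jK_\alpha t)\le Z\,(K_0\mu)^{-\gamma/2}\beta_\alpha^{\gamma^2/(4C)}.
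\]
By \eqref{classes},
\[
Z\lesssim K_0^C+K_0^{-\gamma/2}Z ,
\]
with a constant independent of $K_0$ and $n$. Taking $K_0$ large gives $Z\lesssim1$. This is
Proposition~\ref{tail}, with $\gamma_0=(d+2)\gamma/2$.

\section{The efficacy of the insphere filter}\label{sfilter}

Suppose that $\Delta$ is evaluated with error at most $\varepsilon\le1$, and that the filter accepts
the computed sign when the computed absolute value exceeds $2\varepsilon$. It fails if
$|\Delta|\le\varepsilon$ and succeeds if $|\Delta|>3\varepsilon$. By Theorem~\ref{main}, its probability of
failure on the grid is $\Theta(\varepsilon+\eta^d)$.

For a $b$-bit mantissa the usual a priori error bound is $\varepsilon=\Theta(2^{-b})$. If the inputs
are $\ell$-bit fixed-point numbers, the probability of failure is thus
\[
\Theta\bigl(2^{-b}+2^{-d\ell}\bigr).
\]
The continuous model predicts the right order as soon as $\ell\ge b/d$. The rounding argument
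guarantees this only for $\ell\ge b$.

For a numerical comparison, take the unit ball in dimension $3$ and the double-precision
threshold $V=6\cdot10^{-14}$ of \cite{DP99}. The bound $16V\ln\frac1V+8V$ of that paper is about
$3\cdot10^{-11}$. The bound \eqref{three} is below $5.8\cdot10^{-13}$, and is within about $5\%$ of
$\kappa V$.

\section{Summary of results and conclusions}

For every $d\ge2$ we have determined the order of $\Prob(|\Delta|\le V)$ in the continuous and
discrete models of \cite{DP98}.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Distribution of the points & $\Prob(|\Delta|\le V)$\\ \hline
ball or cube & $(\kappa+o(1))V$, with $\kappa$ given by \eqref{kappa}\\
unit disk & $(\frac{48\ln2}{\pi}+o(1))V\approx10.59\,V$\\
unit ball, $d=3$ & $(\frac{81\pi}{28}+o(1))V\approx9.09\,V$, and always $<9.55\,V$\\
grid of step $\eta$ & $\Theta(V+\eta^d)$ for $0\le V\le1$\\ \hline
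\end{tabular}
\end{center}

We have not computed the constants in Theorem~\ref{main}. Its term $\eta^d$ is forced by
repeated points, and a smaller term should be possible if the points are required to be
distinct. Ghosal, Goenka and Keevash \cite{GGK} conjecture that, for $d\ge3$, their count of
cospherical tuples is close to $n^{d^2+d-2}$. Our bound $O(n^{d^2+d})$ does not settle that
conjecture.

\section{Appendix. The sum of reciprocal volumes}

We prove Lemma~\ref{recip}, using two standard facts \cite{Cas}. A symmetric convex body of
volume $\omega$ contains $\gtrsim\omega$ integer points. A lattice with successive minima $m_1,\dots,m_j$
has covolume $\approx\prod m_i$, and has $\approx\prod\max(1,\ell/m_i)$ points of length at most $\ell$.

Put $p_i=ny_i\in\Z^d$ and $\ell_i=n\lambda_i$. Let $\widetilde W=n^kW$ be the volume spanned by the
vectors $(p_i,|p_i|^2/n)$. We must show that
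\begin{equation}\label{goal}
\sum1/\widetilde W\lesssim\Lambda\prod_{i\le k}\ell_i^{d-1},
\end{equation}
where $\Lambda=n/\ell_1$ for linearly dependent $p_i$. For independent $p_i$ we need
$\Lambda=\ln(2+n/\ell_d)$ if $k=d$, and $\Lambda=1$ if $k<d$.

\subsection{Points near a subspace}

Let $F$ be a subspace of dimension $i<d$, spanned by integer vectors of length at most
$\ell$, where $\ell\ge1$. For $r\le\ell$ put $C(r)=\{p:|p|\le\ell,\ \dist(p,F)\le r\}$. If $C(r)$
contains an integer point outside $F$, then
\begin{equation}\label{cyl}
\#\bigl(2C(r)\cap\Z^d\bigr)\lesssim\ell^i\max(r,r^{d-i}).
\end{equation}
For $r\ge1$ this is a volume bound. For $r<1$, some multiple $y$ of that point has
$5r\le\dist(y,F)\le6r$. Translate $2C(r)$ by the vectors $jy$, $0\le j\le1/r$, each corrected by an
integer vector of $F$ so as to have length $O(\ell)$. The translates are disjoint and lie in a
bounded multiple of $C(1)$, which proves \eqref{cyl}.

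A nonzero distance from an integer point to $F$ is at least $\ell^{-i}$. Dyadic summation of
\eqref{cyl} now gives
\begin{equation}\label{codim}
\sum_{p\notin F,\ |p|\le\ell}\frac1{\dist(p,F)}\lesssim\ell^i\ln(2\ell)+\ell^{d-1}\lesssim\ell^{d-1}
\qquad(i\le d-2).
\end{equation}

\subsection{Independent vectors}

For $k<d$ we use $\widetilde W\ge|p_1\wedge\dots\wedge p_k|$, and apply \eqref{codim} to $p_k,\dots,p_1$ in
turn.

Let $k=d$, $\ell=\ell_d$, and let $F$ be the span of $p_1,\dots,p_{d-1}$. Let $q(p)=|p|^2-c\cdot p$,
where $c\in F$ is chosen so that $q$ vanishes at these points. Considering two minors shows that
\[
\widetilde W\ge|p_1\wedge\dots\wedge p_{d-1}|\,\max\bigl(\dist(p_d,F),\ |q(p_d)|/n\bigr).
\]
Let $X(r)$ count the integer points of $C(r)\setminus F$ with $|q|\le rn$. By the case $k=d-1$, it
suffices to show that
\begin{equation}\label{Xsum}
\sum_rX(r)/r\lesssim\ell^{d-1}\ln(2+n/\ell),
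\end{equation}
where $r$ runs dyadically from $\ell^{1-d}$ to $\ell$. (Points for which the maximum exceeds $\ell$
contribute $O(\ell^{d-1})$.) Put $\nu=r\ell^{d-1}$ and $\omega=\min(\nu,\ell/r)\ge1$. We claim that
\begin{equation}\label{X}
X(r)\lesssim\nu\min\bigl(1,\ (n/\ell)^{1/2}\omega^{-1/(4d)}\bigr).
\end{equation}
Each dyadic range of $\omega$ arises from $O(1)$ values of $r$, so this implies \eqref{Xsum}.

The bound $X(r)\lesssim\nu$ is \eqref{cyl}. We may therefore assume that $\omega$ is large and
$X(r)>0$. Let $J=\lfloor\omega^{1/(4d)}\rfloor$. The body $C(r)/J$ contains $\gtrsim\nu/J^d$ integer
points. Let $h\ne0$ be a longest one. There are $O(|h|^{d-1}(1+r))$ such points, so
\[
J|h|\gtrsim\ell\,\min(1,r)^{1/(d-1)}/J .
\]
Each point counted by $X(r)$ lies on $J$ progressions $\{y+jh:0\le j<J\}$ with
$y\in2C(r)\cap\Z^d$. Along a progression, $q$ is quadratic in $j$ with leading coefficient $|h|^2$.
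So $|q|\le rn$ for $O(1+\sqrt{rn}/|h|)$ values of $j$. By \eqref{cyl},
\[
\frac{X(r)}\nu\lesssim\frac1J+\frac{\sqrt{rn}}{J|h|}\lesssim\frac1J+(n/\ell)^{1/2}J\theta,\qquad
\theta=(r/\ell)^{1/2}\min(1,r)^{-1/(d-1)}.
\]
If $r\ge1$, then $\theta=(r/\ell)^{1/2}$. If $r<1$ and $d=2$, then $\theta=\nu^{-1/2}$. If $r<1$ and
$d\ge3$, then $\theta\le\ell^{-1/2}\le\nu^{-1/(2d)}$. In every case $\theta\le\omega^{-1/(2d)}$, and
\eqref{X} follows.

\subsection{Dependent vectors}

Let $j$ be least such that $p_{j+1}$ lies in the span $F$ of $p_1,\dots,p_j$. Then $1\le j\le d-1$.
Since $\widetilde W\neq0$, the first $j+1$ lifted vectors span $F\times\R$. Each later $p_i$ multiplies
$\widetilde W$ by its distance to the span of its predecessors, which has dimension $i-2\le d-2$. By
\eqref{codim} we may thus assume $k=j+1$.

Let $\Gamma=F\cap\Z^d$, with covolume $v$. Then $\widetilde W=vg/n$. Here $g$ is a positive integer:
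the absolute determinant of the matrix whose $i$-th row lists the coordinates of $p_i$ in a basis
of $\Gamma$, followed by $|p_i|^2$. It suffices to prove
\begin{equation}\label{dep}
\sum\frac1{vg}\lesssim\ell_{j+1}^{d-2}\prod_{i\le j}\ell_i^{d-1}.
\end{equation}

If $j=1$, write $p_1=su$ and $p_2=s'u$ with $u$ primitive. Then $vg=|u|^3|ss'(s-s')|$. The sum over
$s,s'$ converges, and $\sum_{|u|\le\ell_1}|u|^{-3}\lesssim\ell_1^{d-2}$.

Let $j\ge2$, and let $m_1\le\dots\le m_j$ be the successive minima of $\Gamma$, so that $m_i\le\ell_i$.
Let $p_{j+1}$ run along a line of $\Gamma$ parallel to a shortest vector. Then $g$ is the absolute
value of a quadratic polynomial with integer coefficients and nonzero leading coefficient. The
reciprocals of its nonzero values have sum $O(1)$. There are $O(\ell_{j+1}^{j-1}m_1/v)$ lines to
consider, so the sum of $1/(vg)$ over $p_{j+1}$ is $O(\ell_{j+1}^{j-1}m_1/v^2)$.

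Now fix the minima up to factors of two. Adding combinations of earlier minimal vectors to later
ones, we see that each $\Gamma$ contains $\gtrsim\prod_{i<l}m_l/m_i$ independent $j$-tuples whose $l$-th
vector has length $O(m_l)$. Such a tuple determines $\Gamma$. So there are
$O(\prod_lm_l^d\prod_{i<l}m_i/m_l)$ lattices. Each contains
$O(\prod_{i,l}\max(1,\ell_i/m_l))$ tuples $(p_1,\dots,p_j)$. For $i<l$,
\[
\frac{m_i}{m_l}\cdot\frac{\ell_l}{m_i}\cdot\max\Bigl(1,\frac{\ell_i}{m_l}\Bigr)
\le\frac{\ell_i}{m_i}\cdot\frac{\ell_l}{m_l},
\]
so there are $O(\prod_i\ell_i^jm_i^{d-j})$ tuples in all. The left side of \eqref{dep} is therefore
\[
\lesssim\ell_{j+1}^{j-1}\prod_{i\le j}\ell_i^j\ \sum_m m_1\prod_{i\le j}m_i^{d-j-2},
\]
where the sum is over dyadic $1\le m_1\le\dots\le m_j$ with $m_i\le\ell_i$. If $j=d-1$, this sum is
$\sum(m_2\cdots m_j)^{-1}=O(1)$. If $j\le d-2$, it is $O(\ell_{j+1}\prod_{i\le j}\ell_i^{d-j-1})$. Both cases
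give \eqref{dep}. This proves \eqref{goal}, and with it Lemma~\ref{recip}.

\end{document}
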